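\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Grit}{\mathbf G}
\newcommand{\Borch}{\mathbf B}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Gritsenko lifts which are Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F50, 11F46, 11F55}
\keywords{Borcherds products, Gritsenko lifts, theta blocks, paramodular forms}

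\begin{abstract}
The Gritsenko lift of a pure theta block of $q$-order one is known to be a Borcherds product, and it has been conjectured that no other Gritsenko lift is one. We prove this conjecture for every weight and every lattice $2U\oplus L$. In particular, it holds for paramodular forms of weights two and three and arbitrary level. The proof combines a residue formula for the third Fourier--Jacobi coefficient with an inequality for the orders of Jacobi forms at torsion points.
\end{abstract}

\maketitle

\section{Introduction}

The Igusa cusp form $\Phi_{10}$ has two very different constructions. It is the additive lift of the Jacobi form $\eta^{18}\vartheta^2$, and it is the Borcherds product attached to the elliptic genus of a $K3$ surface. The first construction gives its Fourier coefficients and the second gives its divisor.

Mathieu moonshine provides a twist $\Phi_g$ of this product for each $g\in M_{24}$. Cheng--Duncan \cite{CD12} and Eguchi--Hikami \cite{EH12} asked which of the twists are additive lifts. Wang and Williams \cite{WW22} answered this by computing divisors class by class: some are, and some are not. Behind this question lies the general problem of deciding when a Borcherds product is an additive lift. Already for the full paramodular groups there are infinitely many cases to decide.

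The expected answer is phrased in terms of the theta blocks of Gritsenko--Skoruppa--Zagier \cite{GSZ19}. Let $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and
$$
\theta(z)=\frac{\vartheta(\tau,z)}{\eta(\tau)}=q^{1/12}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n=1}^\infty(1-q^n\zeta)(1-q^n\zeta^{-1}).
$$
Let $L\neq0$ be an even positive-definite lattice with dual $L'$. An even function $f:L'\to\ZZ$ of finite support defines the \emph{theta block}
$$
\Theta_f(\tau,\mathfrak z)=\eta(\tau)^{f(0)}\prod_{\ell>0}\theta\big((\ell,\mathfrak z)\big)^{f(\ell)},\qquad \mathfrak z\in L\otimes\CC,
$$
where $\ell>0$ runs through the nonzero vectors up to sign. Its $q$-order is $\frac1{24}\sum_\ell f(\ell)$. It is called \emph{pure} if $f(\ell)\geq0$ for all $\ell\neq0$. We write $J_{k,L}$ for the space of holomorphic Jacobi forms of weight $k$, index $L$ and trivial character on $\SL_2(\ZZ)$. The Gritsenko lift $\Grit(\varphi)$ of $\varphi\in J_{k,L}$ is a modular form on the lattice $2U\oplus L$.

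\begin{conjecture}[{\cite[Conjecture 8.1]{GPY15}, \cite[Conjecture 4.10]{GW20}}]\label{conj}
Up to constant factors, $\Grit(\varphi)$ is a Borcherds product if and only if $\varphi$ is a pure theta block of $q$-order one.
\end{conjecture}

The ``if'' part in rank one is the theta block conjecture of Gritsenko, Poor and Yuen, who proved it in weights $k\geq4$. Infinite families in weights two and three were treated in \cite{GPY15,GW20,DW20}. Wang and Williams \cite{WW21} then proved the ``if'' part for all weights and lattices.

Less was known about the converse. Gritsenko and Nikulin \cite{GN98} observed that $\varphi$ has to be a theta block and that $\varphi$ determines the input of the product. The difficulty is that a holomorphic theta block may have theta functions in its denominator. Its weight and $q$-order then give no obvious bound on the number of its factors. In this paper we prove the converse.

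\begin{theorem}\label{mth}
Conjecture \ref{conj} is true. More precisely, the following are equivalent for every nonzero $\varphi\in J_{k,L}$:
\begin{enumerate}
\item all zeros of $\Grit(\varphi)$ lie on rational quadratic divisors;
\item $\Grit(\varphi)$ is a constant multiple of a Borcherds product on $2U\oplus L$;
\item $\varphi$ is a constant multiple of a pure theta block of $q$-order one;
\item $k\leq11$, and $\varphi$ is a constant multiple of the pullback of $\eta^{3k-12}\prod_{i=1}^{12-k}\vartheta(\tau,z_i)$ along an isometric embedding $L\hookrightarrow\ZZ^{12-k}$.
\end{enumerate}
\end{theorem}

Thus every identity between a Gritsenko lift and a Borcherds product on a lattice $2U\oplus L$ is a restriction of one of the identities of \cite{WW21} on $2U\oplus D_n$, $n\leq 11$. We also obtain a test for nonlifts which requires only the first terms of the input.

\begin{corollary}\label{cor}
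Let $\Borch(\psi)$ be a holomorphic Borcherds product on $2U\oplus L$. If the $q^0$-term of $\psi$ has a negative coefficient, or if its coefficients do not add up to $24$, then $\Borch(\psi)$ does not belong to any of the spaces $\Grit(J_{k,L})$.
\end{corollary}

For $L$ of rank one these results concern paramodular forms. Weights two and three are of particular interest there. Nonlifts of weight two are the subject of the paramodular conjecture \cite{BK14}, and cusp forms of weight three are canonical forms on moduli spaces of polarized abelian surfaces. The theorem is a statement about holomorphic forms on lattices containing $2U$. It makes no claim about singular lifts or about lattices $U(N)\oplus U\oplus L$, where most of the $\Phi_g$ live.

The proof has two steps. We first write the difference between the third Fourier--Jacobi coefficients of the two lifts as a sum of residues of an elliptic differential, with one residue for each denominator of $\varphi$. If this sum vanishes, then the largest denominator $\theta(az)$ occurs only through a power of $\theta(3az)/\theta(az)$. We then show that such a factor, together with the holomorphy of the product, forces an inequality for the order function of $\varphi$ at each point $j/2a$ with $j$ odd. A weighted sum of these inequalities can be evaluated exactly, and it has the wrong sign.

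Section 2 recalls the two lifts and the order function. Theorem \ref{mth} and Corollary \ref{cor} are proved in Section 3.

\section{Preliminaries}

\subsection{Gritsenko lifts and Borcherds products}
The index-raising Hecke operators act on Jacobi forms of weight $k$ by
$$
(\phi|T(m))(\tau,\mathfrak z)=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}a^k\phi\Big(\frac{a\tau+b}{d},a\mathfrak z\Big).
$$
We expand modular forms on $2U\oplus L$ in Fourier--Jacobi series in a variable $s$, so that the coefficient of $s^m$ has index $L(m)$. For $\varphi\in J_{k,L}$ the Gritsenko lift \cite{Gri94} is
$$
\Grit(\varphi)=\varphi_0(\tau)+\sum_{m=1}^\infty(\varphi|T(m))\,s^m .
$$
Here $\varphi_0=0$ if the constant term of $\varphi$ vanishes. Otherwise $\varphi_0$ is a nonzero multiple of the Eisenstein series $E_k$. The lift is a holomorphic modular form of weight $k$ for the discriminant kernel of $2U\oplus L$.

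Let $\psi=\sum c(n,\ell)q^n\zeta^\ell$ be a weakly holomorphic Jacobi form of weight $0$ and index $L$ with integral singular coefficients, and put $f(\ell)=c(0,\ell)$. Its Borcherds product \cite{Bor98,GN98} is
$$
\Borch(\psi)=\Theta_f\,s^C\exp\Big(-\sum_{m=1}^\infty(\psi|T(m))\,s^m\Big),
$$
where $L(C)$ is the index of $\Theta_f$. It is a meromorphic modular form of weight $f(0)/2$ whose zeros and poles lie on rational quadratic divisors. We will quote the following two results.

\begin{theorem}[{\cite[Theorem 5.12]{Bru02}}]\label{th:Bruinier}
A nonzero modular form for the discriminant kernel of $2U\oplus L$ whose divisor is supported on rational quadratic divisors is a constant multiple of a Borcherds product.
\end{theorem}

The result is stated in \cite{Bru02} for linear combinations of Heegner divisors. By the Eichler criterion every invariant divisor supported on rational quadratic divisors is such a combination.

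\begin{theorem}[{\cite[Theorem 1.3]{WW21}}]\label{th:WW}
If $\varphi\in J_{k,L}$ is a pure theta block of $q$-order one, then $\Grit(\varphi)$ is the Borcherds product of $-(\varphi|T(2))/\varphi$.
\end{theorem}

When $L$ is generated by a vector of norm $2t$, we write $J_{k,t}$ for $J_{k,L}$. The lifts are then functions of $Z=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)\in\HH_2$, and $s=e^{2\pi it\omega}$.

\subsection{The order function}
Let $\phi\neq0$ be a weakly holomorphic Jacobi form of index $t$ on a congruence subgroup, and let $\alpha\in\RR$. Following \cite{GSZ19}, we define $\ord(\phi,\alpha)$ as the minimum of $n+r\alpha+t\alpha^2$ over the monomials $q^n\zeta^r$ occurring in $\phi$. The finite sum of the terms which attain the minimum is the \emph{initial form} of $\phi$ at $\alpha$. Under multiplication of Jacobi forms, orders add and initial forms multiply. Holomorphic Jacobi forms have nonnegative order everywhere. For a theta block in one variable the product expansion gives
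\begin{equation}\label{eq:ord}
\ord(\Theta_f,\alpha)=\frac{f(0)}{24}+\frac12\sum_{b>0}f(b)\overline B_2(b\alpha),\qquad \overline B_2(x)=\{x\}^2-\{x\}+\frac16 .
\end{equation}

\section{Proofs of the main theorems}

In \S\S\ref{sec:walls}--\ref{sec:average} we work in rank one. Let $\psi=\sum c(n,r)q^n\zeta^r$ be an input of index $t\geq1$ as above, and put
$$
f(b)=c(0,b),\qquad W=\sum_{b\in\ZZ}f(b)\zeta^b .
$$
We assume that $\varphi=\Theta_f$ lies in $J_{k,t}$, that its constant term is zero, and that $\Grit(\varphi)=\Borch(\psi)$. Thus $f(0)=2k>0$ and
\begin{equation}\label{eq:F}
F:=\sum_{m=1}^\infty(\varphi|T(m))\,s^m=\varphi\,s\prod_{m\geq1}\ \prod_{n,r\in\ZZ}(1-q^n\zeta^rs^m)^{c(nm,r)} .
\end{equation}
The product converges normally wherever $\det\operatorname{Im}Z$ is large enough \cite[Theorem 3.22]{Bru02}. Comparing the coefficients of $s^2$ and $s^3$ gives
\begin{equation}\label{eq:rows}
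\frac{\varphi|T(2)}{\varphi}=-\psi,\qquad \frac{\varphi|T(3)}{\varphi}=\frac{\psi^2}2-\psi|T(2).
\end{equation}
We abbreviate $o(\alpha)=\ord(\varphi,\alpha)\geq0$. Our aim is to prove that $\sum_bf(b)=24$ and $f\geq0$.

\subsection{Consequences of holomorphy}\label{sec:walls}
Let $\lambda=(n,r,m)$ be a primitive integral vector with $m\geq1$ and $r^2>4tnm$. We define the finite product and the integer
$$
P_\lambda(x)=\prod_{j\geq1}(1-x^j)^{c(j^2nm,\,jr)},\qquad w(\lambda)=\sum_{j\geq1}j\,c(j^2nm,jr).
$$
The order of $P_\lambda$ at a root of unity $\epsilon$ is the multiplicity of $F$ along $q^n\zeta^rs^m=\epsilon$. Since $F$ is holomorphic, $P_\lambda$ is a polynomial, of degree $w(\lambda)\geq0$. We write $w(n,r)=w(n,r,1)$.

\begin{lemma}\label{lem:w}
Let $r^2>4tn$. Then $w(n,r)\geq|c(n,r)|$. If $c(n,r)<0$, then $w(n,r)\geq2$.
\end{lemma}

\begin{proof}
For $\lambda=(n,r,1)$ we have $P_\lambda=1-c(n,r)x+\cdots$, and all roots lie on the unit circle. This proves the first claim. For the second it remains to exclude $P_\lambda=1+x$.

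Suppose $P_\lambda=1+x$. Then $\sum_jc(4j^2n,2jr)=1$, so $F$ vanishes both on $q^n\zeta^rs=-1$ and on $q^{4n}\zeta^{2r}s=1$. As a Gritsenko lift, $F=F(q,\zeta,s)$ satisfies the Maass relation at $2$:
$$
\sum_\pm F(\pm q^{1/2},\zeta,s^2)+2^kF(q^2,\zeta^2,s^2)=\sum_\pm F(q,\zeta,\pm s)+2^kF(q,\zeta^2,s^4).
$$
On the locus $q^n\zeta^rs=1$ four of the six terms vanish, leaving $F(Z)=2^kF(2Z)$. This locus is stable under $Z\mapsto2Z$, and $F$ has no constant term. Hence $F(Z)=\lim_{j\to\infty}2^{kj}F(2^jZ)=0$ on it. This contradicts $P_\lambda(1)\neq0$.
\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $\Sigma$ be a finite set of pairs $(n,r)$ with $r^2>4tn$. For all $\alpha\in\RR$,
$$
o(\alpha)+\sum_{(n,r)\in\Sigma}w(n,r)\,(n+r\alpha+t\alpha^2)\geq0 .
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $\alpha$ is irrational. Choose a generic $\beta>0$ and put $\tau=iy$, $z=\alpha\tau$ and $t\omega=(t\alpha^2+\beta)\tau$. As $y\to\infty$, the product \eqref{eq:F} gives $|F|\sim|q|^\gamma$ with
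$$
\gamma=o(\alpha)+\beta+\sum_{\lambda=(n,r,m)}w(\lambda)\min\big(0,\ n+r\alpha+mt\alpha^2+m\beta\big).
$$
This sum runs over the primitive vectors considered above and has finitely many nonzero terms. The Fourier expansion of $F$ is supported on semipositive indices, so $F$ stays bounded and $\gamma\geq0$. Since all $w(\lambda)\geq0$, we may discard the terms which do not come from $\Sigma$. We then use $\min(0,x)\leq x$ and let $\beta\to0$.
\end{proof}

\begin{lemma}\label{lem:order}
The $q$-order of $\varphi$ is one, i.e. $\sum_bf(b)=24$.
\end{lemma}

\begin{proof}
The $q$-order $A$ is a positive integer, and $\varphi=\varphi_A(\zeta)q^A(1-Wq+O(q^2))$. If $A$ is even, then \eqref{eq:rows} shows that $\psi$ begins with $-q^{-A/2}$. Hence $P_{(-A/2,0,1)}=(1-x)^{-1}$, which is not a polynomial. If $A\geq3$ is odd, then $\psi$ begins with $Wq^{(1-A)/2}$. Lemma \ref{lem:w} and Lemma \ref{lem:Weyl} at $\alpha=0$ give
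$$
A\geq\frac{A-1}2\sum_b|f(b)|\geq12A(A-1),
$$
which is false.
\end{proof}

At a torsion point of exact order $d$, the form $\varphi$ vanishes to order
$$
e(d)=\sum_{j\geq1}f(jd)\geq0.
$$
In particular $e(1)=12-k$, so $k\leq12$.

\begin{lemma}\label{lem:e}
We have $e(d)\geq e(2d)$ and $e(d)\geq e(3d)$ for all $d\geq1$.
\end{lemma}

\begin{proof}
Let $m\in\{2,3\}$. At $z=1/md$ the functions $\varphi$ and $\varphi((\tau+b)/m,z)$ vanish to order $e(md)$, while $\varphi(m\tau,mz)$ vanishes to order $e(d)$. The claim follows because $(\varphi|T(m))/\varphi$ is holomorphic by \eqref{eq:rows}.
\end{proof}

These inequalities alone do not force $f\geq0$, as the form $\eta^{22}\theta(2z)\theta(3z)/\theta(z)\in J_{11,6}$ shows.

We will need the decomposition $\psi=-\frac12(X_\infty+X_0+X_1)$, where
\begin{equation}\label{eq:X}
\begin{aligned}
X_\infty&=2^k\,\frac{\varphi(2\tau,2z)}{\varphi(\tau,z)},\\
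X_0&=\frac{\varphi(\tau/2,z)}{\varphi(\tau,z)}=q^{-1/2}\prod_{n\geq1,\ b\in\ZZ}(1-q^{n-1/2}\zeta^b)^{f(b)},\\
X_1&=\frac{\varphi((\tau+1)/2,z)}{\varphi(\tau,z)}=-q^{-1/2}\prod_{n\geq1,\ b\in\ZZ}(1+q^{n-1/2}\zeta^b)^{f(b)} .
\end{aligned}
\end{equation}
These are the three $\SL_2(\ZZ)$-translates of $X_\infty$. At a point of order $d$ each numerator vanishes to order $e(d)$ or $e(d/2)$. Therefore all three are holomorphic on $\HH\times\CC$ by Lemma \ref{lem:e}.

\subsection{A residue formula}
We call a positive integer $b$ a \emph{denominator} if $f(b)<0$. We introduce a second elliptic variable $y$ and define
$$
\chi(y)=\prod_{b\in\ZZ}\theta(y+bz)^{f(b)},\qquad \Omega=\chi(y)\,\frac{\eta^2\,\theta(y)}{\theta(3y)\,\theta(4y)}\,2\pi i\,dy .
$$

\begin{proposition}\label{prop:res}
For generic $z$,
$$
\sum_{b\ \mathrm{denominator}}\Res_{y=bz}\Omega=\frac{\psi^2}2-\psi|T(2)-\frac{\varphi|T(3)}{\varphi}.
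$$
In particular the sum on the left vanishes.
\end{proposition}

\begin{proof}
Let $\Tr_N$ denote the trace from $\Gamma_0(N)$ to $\SL_2(\ZZ)$ in weight $0$ and index $2t$. The product expansions give
$$
\chi(\tfrac12)=X_\infty^2,\qquad \chi(\tfrac13)=3^k\frac{\varphi(3\tau,3z)}{\varphi(\tau,z)},\qquad \chi(\tfrac14)=X_\infty(2\tau,2z),\qquad X_0X_1=-X_0(2\tau,2z).
$$
The two $\Gamma_0(2)$-translates of $X_\infty(2\tau,2z)$ are this function and $X_1(2\tau,2z)$. Consequently
\begin{gather*}
\frac{\varphi|T(3)}{\varphi}=\frac13\Tr_3\chi(\tfrac13),\qquad \frac{\psi^2}2=\frac18\Tr_2\chi(\tfrac12)+\frac14\Tr_2(X_0X_1),\\
\psi|T(2)=\frac12\Tr_2\psi(2\tau,2z)=-\frac14\Tr_4\chi(\tfrac14)+\frac14\Tr_2(X_0X_1).
\end{gather*}
The right-hand side of the proposition is therefore
\begin{equation}\label{eq:traces}
\frac18\Tr_2\chi(\tfrac12)-\frac13\Tr_3\chi(\tfrac13)+\frac14\Tr_4\chi(\tfrac14).
\end{equation}

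Since $f$ is even and $24+1=3^2+4^2$, the differential $\Omega$ is periodic in $y$ with respect to $\ZZ\tau+\ZZ$. It is also invariant under $y\mapsto-y$. It vanishes to order $2k-1$ at $y=0$, so its poles are the points of order $2$, $3$, $4$ and the points $\pm bz$ with $b$ a denominator. From $\theta'(0)=2\pi i\eta^2$ and $\theta(y+1)=\theta(-y)=-\theta(y)$ we find
$$
\Res_{y=1/2}\Omega=-\frac14\chi(\tfrac12),\qquad\Res_{y=1/3}\Omega=\frac13\chi(\tfrac13),\qquad\Res_{y=1/4}\Omega=-\frac14\chi(\tfrac14).
$$
Under the action of $\SL_2(\ZZ)$ on $(\tau,z,y)$, the differential $\Omega$ has weight $0$, trivial multiplier and index $2t$ in $z$. The slash action therefore permutes its residues at the points of a given order $N$. Their sum is $\Tr_N\Res_{y=1/N}\Omega$ for $N=2$, and twice this for $N=3,4$. So the residues at torsion points add up to $-2$ times \eqref{eq:traces}. The residue theorem gives the formula, and the last claim follows from \eqref{eq:rows}.
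\end{proof}

Put $u=e^{2\pi iy}$. Then $\Omega=q^2g(u)E(u)\,du/u$, where
\begin{align*}
g(u)&=u^9\,\frac{1-u^{-1}}{(1-u^{-3})(1-u^{-4})}\prod_{b\in\ZZ}(1-\zeta^bu^{-1})^{f(b)},\\
E(u)&=\prod_{n\geq1}(1-q^n)^2\prod_\pm\frac{(1-q^nu^{\pm1})\prod_{b\in\ZZ}(1-q^n\zeta^bu^{\pm1})^{f(b)}}{(1-q^nu^{\pm3})(1-q^nu^{\pm4})}=\sum_{n\geq0}E_n(u)q^n .
\end{align*}
The $E_n$ are Laurent polynomials in $u$ and $\zeta$. We have $E_0=1$ and
\begin{equation}\label{eq:E1}
E_1=u^4+u^{-4}+u^3+u^{-3}-(W+1)(u+u^{-1})-2 .
\end{equation}
For a Laurent polynomial $R(u)$ we define
$$
\cL(R)=\sum_{b\ \mathrm{denominator}}\Res_{u=\zeta^b}\,R(u)g(u)\frac{du}u\in\QQ(\zeta).
$$
Proposition \ref{prop:res} says that
\begin{equation}\label{eq:L}
\cL(E_n)=0\quad\text{for all }n\geq0 .
\end{equation}

\subsection{The largest denominator}
Suppose that denominators exist, and let $a$ be the largest one. We study \eqref{eq:L} as $\zeta\to\infty$. Below, $\deg$ is the degree of a rational function of $\zeta$, with $\deg0=-\infty$.

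The denominators cut $[0,\infty)$ into closed intervals. We denote the first by $J_0$ and the last by $J_\infty=[a,\infty)$. Let $J$ be one of these intervals and let $\zeta>1$. Then $g$ is holomorphic on the annulus where $\log|u|/\log\zeta$ is an interior point of $J$. Let $I_j(J)\in\QQ(\zeta)$ be the constant term of the Laurent expansion of $u^jg(u)$ on that annulus. We define
$$
\delta(v)=9v+\sum_{b>0}f(b)\max(0,b-v),\qquad d_j(J)=\inf_{v\in J}\big(\delta(v)+jv\big).
$$
The function $\delta$ is piecewise linear with integral slopes. It is convex on each $J$, and its slope drops at each denominator.

\begin{lemma}\label{lem:deg}\leavevmode
\begin{enumerate}
\item We have $\deg I_j(J)\leq d_j(J)$. Equality holds if $J\neq J_0$ or $j=0$.
\item For $j\geq0$, the difference $d_{j+1}(J)-d_j(J)$ is the least $v\in J$ at which $\delta(v)+jv$ is minimal.
\item If $J'$ lies to the right of $J$, then $d_j(J')-d_j(J)$ is strictly increasing for $j\geq0$.
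\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\leq\infty$ be the right endpoint of $J$. Just to the left of $r$ we have $\delta(v)+jv=\gamma+nv$, where $\gamma=\sum_{b\geq r}bf(b)$ and $n=j+9-\sum_{b\geq r}f(b)$. Write
$$
\prod_{b\geq r}(1-\zeta^{-b}x)^{f(b)}=\sum_{i\geq0}G_ix^i,\qquad\frac{1-x}{(1-x^3)(1-x^4)}\prod_{b<r}(1-\zeta^bx)^{f(b)}=\sum_{i\geq0}H_ix^i,
$$
where the second product includes all $b\leq0$. Then
$$
I_j(J)=\pm\zeta^\gamma\sum_{i\geq\max(0,-n)}G_iH_{n+i}.
$$
Let $\beta_1\geq\beta_2\geq\cdots$ list the integers $b$ in the interior of $J$, each $f(b)$ times, followed by infinitely many copies of the left endpoint of $J$. Then $\deg H_i\leq\beta_1+\dots+\beta_i$. Equality holds if $i=0$ or $\beta_i>0$, because the top coefficient is then a nonzero binomial coefficient up to sign.

If $r=\infty$, then $I_j(J)=H_{9+j}$ and the claim follows. Otherwise $r$ is a denominator, so $\deg G_i=-ir$. Since all $\beta_i<r$, our bound for $\deg(\zeta^\gamma G_iH_{n+i})$ is strictly decreasing in $i$. For the first term it is $\gamma+nr$ if $n\leq0$, and $\gamma+\beta_1+\dots+\beta_n$ if $n>0$. In both cases it equals $d_j(J)$. The bound is attained except possibly when $J=J_0$ and $n$ exceeds the number of positive $\beta_i$.

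For $J=J_0$ and $j=0$ that excess is $k-3$, so it remains to consider $4\leq k\leq12$. Up to sign, the top coefficient is then the coefficient of $x^{k-3}$ in $(1-x)^{2k+1}/((1-x^3)(1-x^4))$. With $C_i=\binom{2k+1}{k-i}$, this is
$$
\pm\big((C_3-C_6)+C_7+(C_9-C_{10})+(C_{11}-C_{12})\big)\neq0 .
$$

(2) Let $v_0$ be the least minimizer. On $J$ the slopes of $\delta(v)+jv$ are at most $-1$ to the left of $v_0$ and at least $0$ to its right. Hence $v_0$ also minimizes $\delta(v)+(j+1)v$.

(3) By (2) it suffices to show that the least minimizers in $J$ and $J'$ differ. If they were equal, they would be a denominator with negative slope on its left and nonnegative slope on its right. But the slope drops at a denominator.
\end{proof}

\begin{proposition}\label{prop:top}
The largest denominator $a$ satisfies
$$
f(3a)=-f(a),\qquad f(2a)>0,\qquad f(b)=0\ \text{ for }b>3a .
$$
\end{proposition}

\begin{proof}
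Put $p=-f(a)$ and $N=\sum_{b>a}f(b)$. We have $N\geq1$ because $e(a)\geq0$. Let $\beta_i$ and $H_i$ be as in the previous proof for $J=J_\infty$, so that $\beta_i>a$ for $i\leq N$ and $\beta_i=a$ for $i>N$. Then $H_i$ has degree $\sigma_i=\beta_1+\dots+\beta_i$. Its leading coefficient $\kappa_i$ has sign $(-1)^{\min(i,N)}$, and
\begin{equation}\label{eq:kappa}
\kappa_i=(-1)^N\binom{i-N+p-1}{p-1}\qquad\text{for }i\geq N .
\end{equation}
We put $h=f(\beta_1)=-\kappa_1$.

\smallskip
\emph{Step 1: the degrees of the moments.} Let $M_j=\cL(u^j)=I_j(J_\infty)-I_j(J_0)$. Since $M_0=0$ by \eqref{eq:L}, Lemma \ref{lem:deg}(1) gives $d_0(J_0)=d_0(J_\infty)=\sigma_9$. Hence $\deg M_j\leq\sigma_9$ for $j\leq0$. By Lemma \ref{lem:deg}(3), the leading term of $M_j$ for $j\geq1$ is that of $I_j(J_\infty)$, namely $\kappa_{9+j}\zeta^{\sigma_{9+j}}$.

\smallskip
\emph{Step 2: $\beta_1=3a$.} By \eqref{eq:E1}, the equation $\cL(E_1)=0$ forces the leading terms of $M_4$ and $WM_1$ to agree:
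\begin{equation}\label{eq:lead}
\beta_1=\beta_{11}+\beta_{12}+\beta_{13},\qquad\kappa_{13}=h\,\kappa_{10}.
\end{equation}
Comparing signs shows that $N\leq10$ or $N=12$.

Suppose $N=12$, and consider $\cL(E_2)$. The coefficient of $u^0$ in $E_2$ does not contribute, because $M_0=0$. The terms of highest degree can therefore come only from the monomials $\kappa_2\zeta^{\sigma_2}u^2$, $\kappa_1\zeta^{\beta_1}u^5$ and $u^8$ of $E_2$. They contribute
$$
\kappa_2\kappa_{11}\zeta^{\sigma_2+\sigma_{11}},\qquad\kappa_1\kappa_{14}\zeta^{\beta_1+\sigma_{14}},\qquad\kappa_{17}\zeta^{3a+\sigma_{14}} .
$$
The third has smaller degree than the second, since $\beta_1>3a$ by \eqref{eq:lead}. The first two both have negative coefficients. So $\cL(E_2)\neq0$, contrary to \eqref{eq:L}. We conclude that $N\leq10$ and $\beta_1=3a$.

\smallskip
\emph{Step 3: the possible exponents.} Now $e(a)=f(2a)+h-p$, $e(2a)=f(2a)$ and $e(3a)=h$. Lemma \ref{lem:e} gives $h\geq p$ and $f(2a)\geq p$. Together with \eqref{eq:kappa} and \eqref{eq:lead}, this yields
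$$
2p\leq h+p\leq N\leq10,\qquad h=\frac{(10-N+p)(11-N+p)(12-N+p)}{(11-N)(12-N)(13-N)} .
$$
If $p=1$, then $h=1$. For $2\leq p\leq5$ the integral solutions are
$$
(p,N,h)=(2,8,2),\quad(2,10,4),\quad(3,9,5).
$$
It remains to exclude the last two. In both of them $h=p+2$, and the slope $9-N+p$ of $\delta$ just to the left of $a$ is positive.

\smallskip
\emph{Step 4: the case of one denominator.} Suppose that $J_0=[0,a]$. If $N=9$, then $d_0(J_\infty)=\delta(a)>d_0(J_0)$, contrary to Step 1. If $p=2$, then $\cL(R)=c_0R(\zeta^a)+c_1R'(\zeta^a)$ with $c_1\neq0$ and $c_0=M_0=0$. Hence $E_1'(\zeta^a)=0$, that is,
$$
W+1=4(\zeta^{3a}+\zeta^a+\zeta^{-a}+\zeta^{-3a})+3(\zeta^{2a}+1+\zeta^{-2a}).
$$
This contradicts $f(a)<0$.

\smallskip
\emph{Step 5: the case of several denominators.} Let $J\neq J_0$ be the interval with right endpoint $a$. Let $\cL'$ be the part of $\cL$ which comes from the denominators other than $a$, so that $\cL'(u^j)=I_j(J)-I_j(J_0)$. Put
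$$
D_j=\max\big(d_j(J),d_j(J_0)\big)-ja .
$$
For $j\geq0$ the minimizers of $\delta(v)+jv$ on $J$ and on $J_0$ are smaller than $a$. By Lemma \ref{lem:deg}(2) we get $D_0>D_1>D_2>\cdots$ and $D_1\geq D_0-a$.

Substitute $q=\zeta^{-4a}Q$ and write $\cL'(E)=\sum_{n\geq0}r_nQ^n$. Since $\beta_1=3a$, every monomial $\zeta^bu^j$ of $E_n$ satisfies
$$
b\leq3an\qquad\text{and}\qquad b+ja\leq4an,
$$
and the second inequality is strict if $j<n$. Its contribution to $r_n$ has degree at most $D_0-an$ if $j\leq0$, and at most $D_j+(b+ja-4an)$ if $j\geq1$. It follows that
$$
\deg r_1\leq D_1,\qquad\deg r_n<D_1\quad\text{for }n\geq2 .
$$
If $d_0(J)\neq d_0(J_0)$, then $\deg r_0=D_0$. Otherwise $d_1(J)>d_1(J_0)$ by Lemma \ref{lem:deg}(3), and $D_1>D_0-a$. In that case the term $-W\cL'(u)$ dominates $\cL'(E_1)$, and $\deg r_1=D_1$. In both cases the coefficient of the highest power of $\zeta$ in $\sum r_nQ^n$ is a nonzero polynomial in $Q$ of degree at most one.

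On the other hand, $\cL'(E)=-\Res_{u=\zeta^a}gE\,du/u$ by \eqref{eq:L}. With $u=\zeta^aV$ we have
$$
E=\frac{(1-QV)^h}{1-QV^4}\,\widetilde E,\qquad\widetilde E\in\ZZ[Q,V^{\pm1}][[\zeta^{-1}]] .
$$
The residue is a $\QQ(\zeta)$-linear combination of the $V$-derivatives of $E$ of order less than $p$ at $V=1$. It therefore lies in $(1-Q)^{h-p}\,\QQ[Q]((\zeta^{-1}))$. So the polynomial above is divisible by $(1-Q)^2$, a contradiction.
\end{proof}

\subsection{Averaging over torsion points}\label{sec:average}
We continue to assume that a largest denominator $a$ exists. Put
$$
\nu(d)=e(d)-e(2d)=\sum_{i\geq1\ \mathrm{odd}}f(id).
$$
Then $\nu(d)\geq0$ for all $d$ by Lemma \ref{lem:e}, and $\nu(a)=0$ by Proposition \ref{prop:top}.

\begin{proposition}\label{prop:ineq}
Let $j$ be a positive odd integer. Then $o(j/a)\geq o(j/2a)$. The inequality is strict for $j=1$.
\end{proposition}

\begin{proof}
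Write $\alpha=j/2a=j'/2d$ in lowest terms, so that $j'$ and $a/d$ are odd. By \eqref{eq:X},
$$
\ord(X_\infty,\alpha)=o(\alpha)\geq0,\qquad\varepsilon:=\ord(X_1,\alpha)=\tfrac12o(2\alpha)-o(\alpha).
$$
The claim is that $o(\alpha)+2\varepsilon\geq0$. This is clear if $\varepsilon\geq0$, and in that case we put $\Sigma=\emptyset$.

Suppose $\varepsilon<0$. The initial form of $-X_1$ at $\alpha$ is a monomial with coefficient $1$ multiplied by
$$
P(\xi)=\prod_{i\geq1\ \mathrm{odd}}(1+\xi^i)^{f(id)},\qquad\xi=q^{j'/2}\zeta^{-d}.
$$
Since $X_1$ is holomorphic, $P$ is a polynomial. The series $-\frac12(X_0+X_1)$ consists of the terms of $-X_1$ with integral $q$-exponent, and $X_\infty$ has no terms of negative order. Let $\Sigma$ be the set of $(n,r)$ with $c(n,r)\neq0$ and $n+r\alpha+t\alpha^2=\varepsilon$; these pairs satisfy $r^2>4tn$. The numbers $c(n,r)$ for $(n,r)\in\Sigma$ are then the nonzero coefficients of either the even part or the odd part of $P$.

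We claim that each of the two parts either has a negative coefficient or has coefficients whose absolute values add up to at least $2$. The polynomial $P$ is integral and palindromic with $P(0)=1$, and its degree $D$ is congruent to $\nu(d)$ modulo $2$. It determines the exponents $f(id)$, and one of these is $f(a)<0$. Hence $P\neq1$, and $P\neq1+\xi^D$ if $D$ is odd.
\begin{itemize}
\item If $D$ is odd, the two parts are mirror images of each other, so each has at least two terms.
\item If $D$ is even, the even part contains $1+\xi^D$. The coefficients of the odd part add up to $\frac12(P(1)-P(-1))$. For $\nu(d)\geq2$ this sum is $2^{\nu(d)-1}\geq2$. For $\nu(d)=0$ we have $P(1)=1$ and $P(-1)=\prod i^{f(id)}>0$, so the sum is at most $0$. The odd part is nonzero, because no two roots of $P$ are negatives of each other. It therefore has a negative coefficient.
\end{itemize}
By Lemma \ref{lem:w} we obtain $\sum_\Sigma w(n,r)\geq2$. Lemma \ref{lem:Weyl} now gives $o(\alpha)+2\varepsilon\geq0$.

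Finally let $j=1$. By Lemma \ref{lem:Weyl} the function
$$
x\longmapsto o(x)+\sum_{(n,r)\in\Sigma}w(n,r)(n+rx+tx^2)
$$
is nonnegative on $\RR$. By \eqref{eq:ord} and Proposition \ref{prop:top}, its derivative drops by $2af(2a)>0$ at $x=1/2a$. It has no minimum at that point, so its value there is positive. This gives $o(\alpha)+2\varepsilon>0$, whatever the sign of $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:pure}
The theta block $\varphi$ has no denominator.
\end{proposition}

\begin{proof}
Suppose it has one, and write the largest as $a=2^va'$ with $a'$ odd. Let $v_2$ denote the $2$-adic valuation. For a positive integer $m$ with $v_2(m)=v$ put
$$
S(m)=\sum_{\substack{0<j<2m\\ j\ \mathrm{odd}}}\big(o(j/m)-o(j/2m)\big).
$$
The distribution relation $\sum_{j\bmod n}\overline B_2(bj/n)=\gcd(b,n)^2/6n$ implies
$$
\sum_{\substack{0<j<2m\\ j\ \mathrm{odd}}}\overline B_2\Big(\frac{bj}{2m}\Big)=\frac{\gcd(b,m)^2}{12m}\cdot\begin{cases}2&\text{if }v_2(b)>v,\\-1&\text{if }v_2(b)\leq v.\end{cases}
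$$
Applying this to $b$ and to $2b$ in \eqref{eq:ord}, we find
$$
S(m)=\frac1{8m}\Big(\sum_{\substack{b>0\\v_2(b)=v}}f(b)\gcd(b,m)^2-\sum_{\substack{b>0\\v_2(b)<v}}f(b)\gcd(b,m)^2\Big).
$$
Let $\mu$ be the M\"obius function and put $K=\sum_{d|a'}\mu(d)(a'/d)^2>0$. The sum $\sum_{d|a'}\mu(d)\gcd(b,a/d)^2$ equals $K\gcd(b,2^v)^2$ if $a'$ divides $b$, and it vanishes otherwise. Therefore
$$
\sum_{d|a'}\frac{\mu(d)}dS(a/d)=\frac K{8a}\Big(4^v\nu(a)-\sum_{0\leq i<v}4^i\nu(2^ia')\Big)\leq0,
$$
because $\nu(a)=0$ and $\nu\geq0$. But by the definition of $S$, the left-hand side equals
$$
\sum_{\substack{0<j<2a\\ j\ \mathrm{odd}}}\big(o(j/a)-o(j/2a)\big)\prod_{\substack{l\ \mathrm{prime}\\ l\mid\gcd(j,a')}}\Big(1-\frac1l\Big).
$$
This is positive by Proposition \ref{prop:ineq}, a contradiction.
\end{proof}

\subsection{Lattices of arbitrary rank}

\begin{proof}[Proof of Theorem \ref{mth}]
Statements (1) and (2) are equivalent by Theorem \ref{th:Bruinier}, and (3) implies (2) by Theorem \ref{th:WW}.

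A pure theta block of weight $k$ and $q$-order one has the form $\eta^{3k-12}\prod_{i=1}^{12-k}\vartheta(\tau,(\ell_i,\mathfrak z))$ with nonzero $\ell_i\in L'$. Its index is $L$ exactly when $\sum_i(\ell_i,\mathfrak z)^2=(\mathfrak z,\mathfrak z)$. This says that the $\ell_i$ embed $L$ isometrically into $\ZZ^{12-k}$. So (3) and (4) are equivalent.

It remains to prove that (2) implies (3). After scaling $\varphi$, we may assume $\Grit(\varphi)=\Borch(\psi)$. Let $f$ be the $q^0$-term of $\psi$. If $\varphi_0\neq0$, then $\Theta_f=\varphi_0$ does not depend on $\mathfrak z$, so it equals $\eta^{2k}$. This is not a multiple of $E_k$. Hence the constant term of $\varphi$ is zero, and the leading Fourier--Jacobi coefficients give $\varphi=\Theta_f$ and $C=1$.

Choose $v\in L$ such that $\ell\mapsto(\ell,v)$ is injective on the support of $f$, which contains $0$. Put $t=(v,v)/2$ and substitute $\mathfrak z=zv$. This substitution commutes with the operators $T(m)$. It turns $\varphi$ into a nonzero element of $J_{k,t}$, which up to sign is a theta block with the same exponents. It turns $\psi$ into a form of index $t$ whose singular coefficients are sums of singular coefficients of $\psi$, and hence integers. We are now in the situation of \eqref{eq:F}. Lemma \ref{lem:order} gives $\sum_\ell f(\ell)=24$, and Proposition \ref{prop:pure} gives $f\geq0$.
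\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The last two paragraphs show that $\Borch(\psi)=\Grit(\varphi)$ forces the coefficients of the $q^0$-term of $\psi$ to be nonnegative with sum $24$.
\end{proof}

\end{document}
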